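\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sg}{\sigma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Exchange moves, Khovanov homology and the volume of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18, 57K32, Secondary 57K10}

\begin{abstract}
We disprove the conjecture of Champanerkar, Kofman and Purcell that the
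volume of a hyperbolic knot is less than $2\pi$ times the logarithm of the
rank of its reduced Khovanov homology. The counterexamples are explicit
ribbon knots. They rule out every constant below $7.92$ in place of $2\pi$,
and they do the same for knot Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{volume} $\vol(K)$ of a hyperbolic knot is defined geometrically,
and its relation to invariants computed from a diagram is only partly
understood. Dunfield \cite{D} observed in the tables that, for alternating
knots, it is nearly linear in the logarithm of the \emph{determinant}.
Stoimenow \cite{St} proved an inequality $\vol(K)\le C\log\det(K)$ for these
knots. Nothing of the kind holds in general, since a hyperbolic knot may have
determinant $1$. Khovanov \cite{Kh2} therefore compared the volume with the
rank of the \emph{reduced Khovanov homology} $\Kh(K)$, which equals the
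determinant when $K$ is alternating.

Champanerkar, Kofman and Purcell \cite{CKP} made this comparison precise. They
conjectured that every hyperbolic knot satisfies
\begin{equation}\label{conj}
\vol(K)\,<\,2\pi\log\rk\Kh(K)\,.
\end{equation}
The purpose of this paper is to show that \eqref{conj} is false. Let
$v_8=3.66386\ldots$ be the volume of the regular ideal octahedron, and let
$\HFK$ be knot Floer homology over $\bZ/2$.

\begin{thm}\label{main}
For every $k\ge 7$ there are infinitely many hyperbolic ribbon knots $K$ with
\begin{equation}\label{volb}
\Bigl(1-\frac{4\pi^2}{k^2}\Bigr)^{3/2}\,3v_8\,k\ \le\ \vol(K)\ <\ 3v_8\,k\,,
\end{equation}
such that, over every field $\bF$,
\begin{equation}\label{rkb}
(2^k-1)^2\ \le\ \dim\Kh(K;\bF)\ \le\ 2\cdot4^k+2k\,.
\end{equation}
The bounds \eqref{rkb} also hold for $\dim\HFK(K)$.
\end{thm}

\begin{cor}\label{false}
For $k\ge18$, all these knots violate \eqref{conj}. Moreover, if
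$\vol(K)\le C\log\rk\Kh(K)+C'$ holds for all hyperbolic knots, then
\[
C\,\ge\,\frac{3v_8}{\log4}\,=\,7.928\ldots\,.
\]
Both statements remain true with $\HFK$ in place of $\Kh$.
\end{cor}

For alternating knots, \eqref{conj} is known as the Vol-Det Conjecture. It is
shown in \cite{CKP} that the constant $2\pi$ cannot be lowered there, and
Burton \cite{Bu} proved the conjecture for 2-bridge links and alternating
3-braids. Our result does not affect this case. For non-alternating knots, the
evidence for \eqref{conj} came from computations in the knot tables, and we
know of no earlier counterexample.

Our approach has a parallel in the work of Shinjo and Stoimenow \cite{SS} on the
\emph{exchange move} of Birman and Menasco \cite{BM}. They insert into a braid
arbitrarily many twists which disappear in the closure. They then detect the
twists in the link formed by the closure and the axis, passing to a power of the
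braid when necessary. We use twists which disappear once a single crossing is
smoothed. Such twists add almost nothing to the homology. They are recorded,
however, by the geometry of the axis link, and in a high power they produce
more volume than \eqref{conj} allows.

The closest earlier examples are Kanenobu's knots with a common skein
polynomial \cite{Ka}, and Watson's knots with a common Khovanov homology
\cite{Wa}. The underlying fact, that twisting a band which joins the
components of a split link hardly changes knot homology, is due to Hedden and
Watson \cite{HW} and J.~Wang \cite{W}. In those families a fixed number of
bands is twisted, so the volume stays bounded. Here we arrange $k$ such bands
in a closed crochet chain, and compute the rates at which homology and volume
grow with $k$.

\section{Preliminaries}

\subsection{Tangles and closures}

Tangles are unoriented, lie in $D^2\times[0,1]$, and are taken up to isotopy
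fixing the boundary. Their ends lie on a diameter of the top and of the bottom
disk, and are numbered from the left. In a product $\alpha\beta$, the tangle
$\alpha$ is on top. A tangle with equally many top and bottom ends has a
\emph{closure}, formed around an \emph{axis} as for a braid. The closures of
$\alpha\beta$ and $\beta\alpha$ are isotopic.

Besides the Artin generators $\sg_i$ we use two crossingless tangles. The
\emph{birth} $b_i$ creates an arc with bottom ends $i$ and $i+1$. The
\emph{death} $d_i$ joins the top ends $i$ and $i+1$. The two smoothings of
$\sg_i^{\pm1}$ are $1$ and $e_i=d_ib_i$. Distant letters commute, after the
evident renumbering of strands. Planar isotopy and Reidemeister moves give
\begin{gather}
b_{i+1}d_i=1,\qquad \sg_i^{\pm1}d_i=d_i,\qquad b_{i+1}\sg_id_{i+1}=1,
\label{rel1}\\
\sg_i\sg_{i+1}d_i=d_{i+1},\qquad \sg_{i+1}\sg_id_{i+1}=d_i,\qquad
b_{i+1}\sg_i\sg_{i+1}=b_i.\label{rel2}
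\end{gather}

\begin{dfn}
The \emph{stitch} is the tangle
\[
T\,=\,b_4\,\kappa\,d_1,\qquad \kappa=\sg_2\sg_3\sg_3\sg_2,
\]
with three top and three bottom ends (Figure \ref{fig}). For
$\bn=(n_1,\dots,n_k)\in\bZ^k$, let $K(\bn)$ be the closure of
\[
T\sg_1^{n_1}\,T\sg_1^{n_2}\cdots T\sg_1^{n_k}.
\]
We call the factors $\sg_1^{n_i}$ the \emph{twist regions}.
\end{dfn}

The stitch has three arcs. The arc $s_0$ joins the top ends $1$ and $2$. The
arc $s_1$ joins the top end $3$ to the bottom end $1$, and $s_2$ joins the
bottom ends $2$ and $3$. All crossings come from $s_0$, which makes a loop
around the two strands leading to the bottom ends $1$ and $2$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,thick,rounded corners=6pt,
  over/.style={preaction={draw,white,line width=6pt}}]
\draw (0,3)--(0,0.9)--(4.7,0.9)--(4.7,1.25);
\draw[over] (3,3)--(3,0);
\draw[over] (4,0)--(4,2.4)--(5.6,2.4)--(5.6,0);
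\draw[over] (1,3)--(1,1.6)--(4.7,1.6)--(4.7,1.25);
\node at (0,3.35) {$1$}; \node at (1,3.35) {$2$}; \node at (3,3.35) {$3$};
\node at (3,-0.35) {$1$}; \node at (4,-0.35) {$2$}; \node at (5.6,-0.35) {$3$};
\node at (-0.4,2) {$s_0$}; \node at (2.6,2.4) {$s_1$}; \node at (6,1.3) {$s_2$};
\end{tikzpicture}
\caption{The stitch $T$}
\label{fig}
\end{figure}

\subsection{Exchange moves}

The exchange move used in \cite{SS} conjugates one factor of a braid by a power
of a full twist on some of its strands. By an \emph{exchange} on $K(\bn)$ we
mean the corresponding replacement
\begin{equation}\label{exch}
T\ \longmapsto\ \sg_1^{2m}\,T\,\sg_1^{-2m}
\end{equation}
of one stitch. It adds $2m$ to one entry of $\bn$ and subtracts $2m$ from the
next. Unlike the move on braids, it may change the closure. The next lemma
shows that its effect disappears after one smoothing, because the whole chain
then unravels.

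\begin{lem}\label{unravel}
The link $K(\bn)$ is a ribbon knot. Inserting $e_1$ anywhere in one of its twist
regions gives the two-component unlink, and the two arcs of $e_1$ lie on
different components.
\end{lem}

\begin{proof}
Two crossing changes turn $T$ into $d_1b_2$. After they are made in every
stitch, \eqref{rel1} reduces the word to a single circle. So $K(\bn)$ is a knot.

By \eqref{rel2} we have $\kappa d_3=\sg_2\sg_3d_2=d_3$. Hence
\begin{equation}\label{absorb}
Td_1\,=\,b_4\kappa\,d_3d_1\,=\,b_4d_3d_1\,=\,d_1.
\end{equation}
After the insertion and a cyclic permutation, we have the closure of
$\alpha e_1$, where $\alpha$ is a word in $T$ and $\sg_1^{\pm1}$. By
\eqref{rel1} and \eqref{absorb}, $\alpha e_1=e_1$. The closure of $e_1$ on three
strands is the two-component unlink. In the original diagram, the lower arc of
$e_1$ closes up with the arc $s_0$ of the next stitch, and this component does
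not contain the upper arc. Finally, $K(\bn)$ is obtained from the unlink by
attaching one band, so it is ribbon.
\end{proof}

\subsection{Skein inequalities}

Write $\bigcirc$ for the unknot.

\begin{dfn}
A non-negative invariant $r$ of unoriented links is \emph{subadditive} if
$r(\bigcirc)\le1$, $r(\bigcirc\sqcup\bigcirc)\le2$, and
\begin{equation}\label{sub}
r(L)\,\le\,r(L_0)+r(L_1)
\end{equation}
whenever $L_0$ and $L_1$ are the two smoothings of a crossing in a diagram of
$L$. For a tangle $\alpha$, we write $r(\alpha)$ for the value on its closure.
\end{dfn}

There is an exact triangle relating the reduced Khovanov homologies of $L$,
$L_0$ and $L_1$, taken with a common marked point \cite{Kh1,Kh2}. So
$\dim\Kh(L;\bF)$, maximized over the choice of the marked component, is
subadditive. Manolescu \cite{M} proved that such a triangle exists for $\HFK$,
after the group of each $l$-component link in it is tensored with a space of
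dimension $2^{l'-l}$, where $l'$ is the largest of the three numbers of
components. So $2^{1-l}\dim\HFK(L)$ is subadditive as well.

\subsection{Axis link and volume}

\begin{dfn}
Let $a$ be the axis of the closure $K(\bn)$. Let $c_i$ be a circle around the
first two strands, lying in the horizontal disk just below the $i$-th twist
region. The \emph{augmented axis link} is
$K(\bn)\cup a\cup c_1\cup\dots\cup c_k$, and $M(\bn)$ is its complement in $S^3$.
\end{dfn}

The complement of $K(\bn)$ is recovered from $M(\bn)$ by filling along the
meridians of $a$ and the $c_i$. We control the filling by the following result.
The lower bound is due to Futer, Kalfagianni and Purcell
\cite[Theorem 1.1]{FKP} (we state it together with geometrization), and the
upper bound is due to Thurston \cite{T}.

\begin{thm}\label{fill}
Let $M$ be a complete hyperbolic $3$-manifold of finite volume, with disjoint
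horoball neighborhoods of some of its cusps. On the boundary of each, choose a
slope of length at least $\ell>2\pi$. Then the manifold $M'$ obtained by filling
these slopes is hyperbolic, and
\[
\bigl(1-4\pi^2/\ell^2\bigr)^{3/2}\vol(M)\ \le\ \vol(M')\ <\ \vol(M).
\]
\end{thm}

\begin{proof}[Proof of Corollary \ref{false}]
The first factor in \eqref{volb} increases with $k$, and for $k\ge18$ we obtain
$\vol(K)>9.04\,k$. On the other hand,
\[
2\pi\log(2\cdot4^k+2k)\,<\,8.72\,k+4.4\,<\,9.04\,k\qquad(k\ge18).
\]
This proves the first claim. As $k\to\infty$, Theorem \ref{main} gives
$\vol(K)/k\to3v_8$ and $(\log\rk\Kh(K))/k\to\log4$, which proves the second. The
argument for $\HFK$ is the same.
\end{proof}

Theorem \ref{main} rests on two propositions, one on homology and one on
geometry.

\begin{pro}\label{phom}
For $k\ge5$ and every $\bn\in\bZ^k$, the numbers $\dim\Kh(K(\bn);\bF)$ and
$\dim\HFK(K(\bn))$ satisfy the bounds \eqref{rkb}.
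\end{pro}

\begin{pro}\label{pgeo}
For $k\ge1$ and every $\bn\in\bZ^k$, the manifold $M(\bn)$ is hyperbolic of volume
$3v_8k$. The cusps $a,c_1,\dots,c_k$ have disjoint open horoball neighborhoods
on whose boundaries the meridian of $a$ has length at least $k$, and the meridian
of $c_i$ has length
\[
\sqrt{\bigl(n_i-\tfrac12\bigr)^2+\bigl(\tfrac{11}{2}\bigr)^2}\,.
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge7$ and $|n_i|>k$ for all $i$. Then all meridians in Proposition
\ref{pgeo} have length at least $k>2\pi$. By Theorem \ref{fill}, $K(\bn)$ is
hyperbolic and satisfies \eqref{volb}. (If the neighborhoods touch, shrink them
slightly and pass to the limit.) Lemma \ref{unravel} and Proposition \ref{phom}
give the other properties.

To obtain infinitely many knots, start with $n_1>k$ and $n_2<-k$, and apply
\eqref{exch} to the second stitch for $m=0,1,2,\dots$. Let $M'$ be $M(\bn)$ with
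$a,c_3,\dots,c_k$ filled, which is hyperbolic by Theorem \ref{fill}. The
complements of our knots are fillings of $M'$ along slopes on $c_1$ and $c_2$
whose lengths tend to infinity. Their volumes are less than $\vol(M')$ and
converge to it, so they take infinitely many values.
\end{proof}

Proposition \ref{phom} is proved in \S\ref{S3} and \S\ref{S4}, and Proposition
\ref{pgeo} in \S\ref{S5} and \S\ref{S6}.

\section{The homology bound for the plain chain}\label{S3}

We begin with $\bn=(1,\dots,1)$, where the smoothings multiply particularly
simply.

\begin{pro}\label{plain}
If $r$ is subadditive and $k\ge5$, then $r(K(1,\dots,1))\le2\cdot4^k$.
\end{pro}

Put $S=T\sg_1$, so that the knot is the closure of $S^k$, and let
\[
x=\sg_2,\qquad y=e_2\sg_1,\qquad z=d_1b_2\sg_1.
\]

\begin{lem}\label{leaves}
For all tangles $\alpha,\beta$ with three top and three bottom ends,
\[
r(\alpha S\beta)\ \le\ 2\,r(\alpha x\beta)+2\,r(\alpha y\beta)+r(\alpha z\beta).
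\]
\end{lem}

\begin{proof}
Smoothing one crossing of $\sg_i^2$ gives $\sg_i$ and $\sg_ie_i=e_i$. So two
applications of \eqref{sub} replace $\sg_i^2$ by one copy of $1$ and two copies of
$e_i$. Apply this to the factor $\sg_3^2$ of $\kappa$, and then to the resulting
term $\sg_2^2$. This replaces $\kappa$ by two copies of $\sg_2e_3\sg_2$, two copies
of $e_2$, and one copy of $1$. Using \eqref{rel1} and
$\sg_2d_1=\sg_1^{-1}d_2$, we find
\begin{align*}
b_4\,(\sg_2e_3\sg_2)\,d_1&=\sg_2\,(b_4d_3)\,b_3\sg_1^{-1}d_2
   =\sg_2\sg_1^{-1}(b_3d_2)=\sg_2\sg_1^{-1},\\
b_4\,e_2\,d_1&=b_4d_2\,(b_2d_1)=d_2b_2=e_2,\\
b_4\,d_1&=d_1b_2.
\end{align*}
Multiplying by $\sg_1$ on the right gives $x$, $y$ and $z$.
\end{proof}

For a word $w$ in the letters $x$ and $y$, let $|w|$ be its length, and let $t(w)$
be the largest $t\ge0$ such that $w$ ends in $x^t$.

\begin{lem}\label{words}
We have $r(zw)\le t(w)+1$. If $w$ contains the letter $y$, then $r(w)\le1$.
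Finally, $r(x^k)\le2k$ for $k\ge1$.
\end{lem}

\begin{proof}
By \eqref{rel1},
\[
xy=y,\qquad yy=y,\qquad zy=z.
\]
Put $t=t(w)$. If $w$ contains $y$, then $w=yx^t$. This has the same closure as
$x^ty=y$, and hence as $b_2\sg_1d_2=1$ on one strand. So it closes to the unknot.

For every $w$ we have $zw=zx^t$. This has the same closure as
\[
b_2\sg_1\sg_2^{\,t}d_1\,=\,b_1\sg_2^{\,t-1}d_1,
\]
namely the torus link $T_{2,t-1}$. Induction on \eqref{sub} gives
$r(T_{2,p})\le|p|$ for $p\ne0$, and $r(T_{2,0})\le2$ by definition. Thus
$r(zw)\le t+1$.

The closure of $x^k$ is $T_{2,k}\sqcup\bigcirc$. For $k=1$ it is
$\bigcirc\sqcup\bigcirc$. For $k>1$, its smoothings at a crossing are
$T_{2,k-1}\sqcup\bigcirc$ and $\bigcirc\sqcup\bigcirc$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plain}]
We resolve the stitches from the bottom upward. For $0\le j\le k$ let
\[
R_j\,=\,2^j\sum_{|w|=j}r(S^{k-j}w),
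\]
so that $R_0=r(S^k)$. By \eqref{absorb} we have $Sz=z$. So Lemma \ref{leaves},
applied to the last factor $S$, gives for $j<k$
\[
R_j\ \le\ R_{j+1}+2^j\sum_{|w|=j}r(zw).
\]
For $1\le i\le j$, exactly $2^{j-i}$ words of length $j$ have $t(w)\ge i$. Hence
$\sum_{|w|=j}t(w)<2^j$, and Lemma \ref{words} yields
$R_j\le R_{j+1}+2\cdot4^j$. The same lemma gives $R_k\le2^k(2^k-1+2k)$. Adding up,
\[
R_0\ \le\ \tfrac53\,4^k+(2k-1)\,2^k.
\]
This is at most $2\cdot4^k$, because $3(2k-1)\le2^k$ for $k\ge5$.
\end{proof}

\section{The remaining twist parameters}\label{S4}

By Lemma \ref{unravel}, one smoothing of any crossing in a twist region is the
two-component unlink. Write $\sg_1^{n_i}=\sg_1\sg_1^{n_i-1}$ and remove the
crossings of the second factor one at a time. Proposition \ref{plain} then gives
\begin{equation}\label{linear}
r(K(\bn))\ \le\ 2\cdot4^k+2\sum_{i=1}^k|n_i-1|\qquad(k\ge5)
\end{equation}
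for every subadditive $r$. This already suffices to refute \eqref{conj}; see
Example \ref{ex1}. For Proposition \ref{phom} we need a bound which does not depend
on $\bn$. The following lemma is a weak form of results in \cite{HW,W}. We include a
proof that works over any field.

\begin{lem}\label{dots}
If $\bn'$ is obtained from $\bn$ by replacing one entry $n_i$ with $1$, then
$\dim\Kh(K(\bn);\bF)\le\dim\Kh(K(\bn');\bF)+2$.
\end{lem}

\begin{proof}
Let $m=n_i-1\ne0$. We use the standard simplification of the Khovanov complex of a
two-strand twist (see \cite{BN,CK}). Up to grading shifts, the complex of $\sg_1^m$
is homotopy equivalent to
\[
1\longrightarrow e_1\xrightarrow{\,X-X'\,}e_1\xrightarrow{\,X+X'\,}e_1
\xrightarrow{\,X-X'\,}\cdots\longrightarrow e_1
\]
or to the same sequence with arrows reversed, according to the sign of $m$. There
are $|m|$ copies of $e_1$, the first map is a saddle, and $X$ and $X'$ are the dot
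maps on the upper and lower arc. So the reduced complex of $K(\bn)$ is equivalent
to the cone of a map between the reduced complex of $K(\bn')$ and a complex
$\mathcal C$ built from the copies of $e_1$.

Filter $\mathcal C$ by these copies. By Lemma \ref{unravel}, each has homology
$\Kh(\bigcirc\sqcup\bigcirc)\cong\bF[\xi]/(\xi^2)$, and the two dots lie on different
components. A dot on the marked component acts on this homology by $0$, and a dot on
the other component acts by $\pm\xi$. Thus all the maps between consecutive copies
are multiplication by $\pm\xi$. The next page of the spectral sequence has total
dimension $2$, so $\dim H_*(\mathcal C)\le2$.
\end{proof}

The lower bound comes from the determinant.

\begin{lem}\label{det}
We have $\det K(\bn)=(2^k-1)^2$.
\end{lem}

\begin{proof}
The determinant is the number of Fox colorings with values in $\bR/\bZ$, modulo
constant ones. Up to mirroring, a generator $\sg_j$ changes the colors $(p,q)$ of
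its two strands to $(2p-q,p)$. Let the colors entering the $i$-th stitch be
$(p,q,u)$, and let the arc born at $b_4$ have color $v$. Then $\kappa$ changes
$(q,u,v)$ to $(q-2u+2v,\,2q-u,\,2q-v)$. So $d_1$ imposes $p-q=2(v-u)$, and the colors
leaving the stitch are $(2q-u,\,2q-v,\,v)$.

Put $\delta_i=p-q$ and $\eta_i=q-u$. Taking the next twist region into account, we
get $\delta_{i+1}=v-u$ and
\[
\delta_i=2\delta_{i+1},\qquad
\eta_{i+1}=2\eta_i+(n_i-2)\,\delta_{i+1}\qquad(i\in\bZ/k).
\]
The color of the third strand increases by $\delta_{i+1}$ in the $i$-th stitch. It
returns to its initial value, since summing the first equations gives
$\sum\delta_i=0$. Hence colorings modulo constants correspond bijectively to
solutions of this system. There are $2^k-1$ solutions for the $\delta_i$, and for each
of them there are $2^k-1$ solutions for the $\eta_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phom}]
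The two homologies have the Jones and the Alexander polynomial as graded Euler
characteristics. So their dimensions are at least the determinant, and Lemma
\ref{det} gives the lower bounds. The upper bound for $\Kh$ follows from Proposition
\ref{plain} and $k$ applications of Lemma \ref{dots}.

Hedden and Watson \cite{HW} proved that, for a band sum of the two-component unlink,
$\HFK$ does not change when full twists are added to the band (see also \cite{W}). By
Lemma \ref{unravel}, this applies to each twist region. So for $\HFK$ we may assume that
all $n_i\in\{1,2\}$, and then \eqref{linear} gives the upper bound.
\end{proof}

\section{The volume of the axis link}\label{S5}

Cut $M(\bn)$ along the $k$ horizontal disks which contain the $c_i$. In each piece the
twist region can be undone by a homeomorphism which turns the inside of the lower
circle. So every piece is a copy of
\[
E\,=\,\bigl(\operatorname{int}D^2\times[0,1]\bigr)\setminus(T\cup c\cup c'),
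\]
where $c$ and $c'$ surround the ends $1$ and $2$ in the top and the bottom disk. The
boundary of $E$ consists of four thrice-punctured spheres. They are $D$ and $A$,
inside and outside $c$, and $D'$ and $A'$, inside and outside $c'$. We denote the
missing lateral boundary of the cylinder by $a$. It does not change $E$ if we widen
$c'$ to a narrow deleted annulus, with boundary circles $c'_{\rm in}$ and
$c'_{\rm out}$.

We cut $E$ once more. Let $\Pi$ be the vertical plane of the diagram. The arcs $s_1$
and $s_2$ do not cross each other, so we may place them in $\Pi$. We take $c$ and $c'$
symmetric with respect to $\Pi$. Let $\gamma$ be a copy of $c'$ pushed slightly upward.
Let $\tau\subset\Pi$ be an arc, to the left of $s_1$, from the center of $D$ to the
leftmost point of $\gamma$. As Figure \ref{fig} shows, $s_0$ runs down along $\tau$,
once around $\gamma$, and back along $\tau$.

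Take the union of $\tau$, the closed disk bounded by $c$, and the short vertical annulus
between $\gamma$ and $c'$. Thicken it, symmetrically with respect to $\Pi$, to a solid
torus $V$ with core $\gamma$ which contains $s_0$ and misses $s_1$ and $s_2$. We arrange
that $V$ meets the top in the disk bounded by $c$, and the bottom in the annulus $c'$.
The rest of $\partial V$ is a thrice-punctured sphere $P$, with ends at $c$,
$c'_{\rm in}$ and $c'_{\rm out}$. It cuts $E$ into $W=V\cap E$ and a second piece $R$.

These pieces turn out to be the two octahedral blocks used by Agol \cite{Ag}. We
construct their metrics directly, since we will need the cusp shapes. The reflection
argument for $R$ follows that of Agol and D.~Thurston for augmented links
\cite[Appendix]{L}.

\begin{lem}\label{lemR}
The piece $R$ is the double of a regular ideal octahedron along four alternate faces.
In particular, it has a complete hyperbolic metric of volume $2v_8$ with totally
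geodesic boundary $A\cup A'\cup D'\cup P$.
\end{lem}

\begin{proof}
The plane $\Pi$ cuts the cylinder into two balls. The part of $V$ in each of them is a
thin neighborhood of a subset of its boundary. So $\Pi$ cuts $R$ into two mirror-image
balls. From the boundary of each, six disjoint arcs or disks are deleted, coming from
\[
a,\quad c,\quad c'_{\rm in},\quad c'_{\rm out},\quad s_1,\quad s_2.
\]
We regard these as ideal vertices.

The plane cuts each of $A$, $A'$, $D'$ and $P$ into two ideal triangles. The set
$R\cap\Pi$ consists of four more ideal triangles. The eight faces of either ball have
the following vertices.
\[
\begin{array}{l|l@{\qquad}l|l}
\text{half of }A & a,\ c,\ s_1 &
   \text{left of }\tau & a,\ c,\ c'_{\rm out}\\
\text{half of }A' & a,\ s_2,\ c'_{\rm out} &
   \text{between $\tau$ and $s_1$} & c'_{\rm in},\ c,\ s_1\\
\text{half of }D' & c'_{\rm in},\ s_2,\ s_1 &
   \text{right of $s_1$, above $s_2$} & a,\ s_2,\ s_1\\
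\text{half of }P & c'_{\rm in},\ c,\ c'_{\rm out} &
   \text{below }s_2 & c'_{\rm in},\ s_2,\ c'_{\rm out}
\end{array}
\]
These are exactly the eight ways to choose one vertex from each of the pairs
$\{a,c'_{\rm in}\}$, $\{c,s_2\}$ and $\{s_1,c'_{\rm out}\}$. So each ball is an ideal
octahedron, and every edge separates a face in the left column from a face in the right
column. Make both octahedra regular, and glue them along the faces in $\Pi$. All
dihedral angles are $\pi/2$, so the remaining faces fit together into totally geodesic
surfaces.
\end{proof}

\begin{lem}\label{lemW}
The piece $W$ has a complete hyperbolic metric of volume $v_8$ with totally geodesic
boundary $D\cup P$.
\end{lem}

\begin{proof}
A tube along $\tau$ which contains the two legs of $s_0$ gives a collar of $D$ in $W$,
and we may remove it. The tube and a neighborhood of the rest of $s_0$ form a regular
neighborhood of $\gamma\cup\tau$. Since $\gamma$ is a core of $V$ and $\tau$ is a radial
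arc, what remains is the product of a once-punctured torus with an interval. On the inner
torus, $s_0$ leaves a deleted meridian of $\gamma$. On the outer torus, $c'$ is a deleted
longitude. These curves meet once in the torus. So, with coordinates $(p,q,t)$,
\[
W\,\cong\,\bigl(\bR^2/\bZ^2\times[0,1]\bigr)\setminus(\epsilon_c\cup\epsilon_s\cup\epsilon_{c'}),
\]
where
\[
\epsilon_c=\{p=q=0\},\qquad \epsilon_s=\{p=\tfrac12,\ t=0\},\qquad
\epsilon_{c'}=\{q=\tfrac12,\ t=1\}.
\]
Here $D$ lies at $t=0$ and $P$ lies at $t=1$.

The reflections $p\mapsto-p$ and $q\mapsto-q$ divide $W$ into four copies of the box
$[0,\frac12]^2\times[0,1]$, with three pairwise disjoint and non-parallel edges deleted.
Shrinking these edges to ideal vertices gives a triangular bipyramid whose three
equatorial vertices are ideal.

This polyhedron has a right-angled realization. In upper half-space, with coordinates
$(u,v,h)$, let $Q$ be the region over the square $0\le u,v\le1$ which lies outside the unit
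hemispheres centered at $(1,0)$ and $(0,1)$. Adjacent faces of $Q$ are orthogonal. Its ideal
vertices are $\infty$, $(0,0)$ and $(1,1)$, and its apexes are $(1,0,1)$ and $(0,1,1)$. It is
one quarter of the regular ideal octahedron $O$ with vertices $\infty$, $(0,0)$ and
$(\pm1,\pm1)$.

Identify each box with $Q$, compatibly with the reflections, so that $\epsilon_c$,
$\epsilon_s$ and $\epsilon_{c'}$ correspond to $\infty$, $(0,0)$ and $(1,1)$. Four right angles
meet along each interior edge of $W$, and two along each edge in $\partial W$. Horospherical
cross-sections match, since the gluings are reflections. We obtain the required metric, of
volume $4\vol(Q)=v_8$.
\end{proof}

A thrice-punctured sphere has a unique complete hyperbolic metric of finite area, and every
homeomorphism of it is isotopic to an isometry. So, as in Adams \cite{Ad}, the $k$ copies of
$R$ and the $k$ copies of $W$ can be glued by isometries to form $M(\bn)$. Every cusp of a piece
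has a cross-section which is a Euclidean annulus, bounded by two horocycles of equal length.
Cross-sections of the same small circumference therefore close up to tori, and the metric is
complete. Hence $M(\bn)$ is hyperbolic of volume $3v_8k$. This is the first assertion of
Proposition \ref{pgeo}.

\section{The lengths of the meridians}\label{S6}

We first choose the cusp neighborhoods. The \emph{height} of a Euclidean annulus is the
distance between its boundary circles.

\begin{lem}\label{cusps}
The cusps $a,c_1,\dots,c_k$ have disjoint open horoball neighborhoods with the following
property. The surfaces along which we cut divide their boundary tori into annuli of
circumference $2$. The total height of these annuli is $k$ for $a$, and $11/2$ for each $c_i$.
\end{lem}

\begin{proof}
In a regular ideal octahedron, take at each vertex the open horoball whose boundary cuts out a
square of side $1$. These horoballs are disjoint, and each meets only the faces incident to its
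vertex. In $R$ they give, at each of $a$, $c$, $c'_{\rm in}$ and $c'_{\rm out}$, an annulus made
of two unit squares. It has circumference $2$ and height $1$.

In $Q$ we use the horoballs of $O$ at $\infty$ and $(1,1)$. They are $\{h>2\}$ and the open
Euclidean ball of radius $1$ about $(1,1,1)$. Again each meets only the faces of $Q$ incident to
its vertex. Their cross-sections in $Q$ are squares of side $1/2$ and $1$. Around $\epsilon_c$,
four squares of side $1/2$ form a single row, which gives circumference $2$ and height $1/2$.
Along $\epsilon_{c'}$, four unit squares form two rows of two, which gives circumference $2$ and
height $2$.

All circumferences agree, so these pieces fit together to disjoint embedded neighborhoods in
$M(\bn)$. The cusp $a$ has one annulus in each copy of $R$. The cusp $c_i$ has heights $1$, $2$
and $1$ in the stitch above it, and heights $1/2$ and $1$ in the stitch below it.
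\end{proof}

The meridian of $a$ crosses all $k$ annuli, so its length is at least $k$. For $c_i$ we must
also know how far the meridian moves in the direction of the circumference. A symmetry of the
stitch determines this.

\begin{lem}\label{mirror}
The tangle obtained from $T$ by changing all crossings is $\sg_1T$.
\end{lem}

\begin{proof}
By \eqref{rel2} we have $\sg_3\sg_2d_1=\sg_1^{-1}\sg_2^{-1}d_3$. This identity and its mirror
image give
\[
\kappa d_1=\sg_2\sg_1^{-1}\sg_3\sg_2^{-1}d_3,\qquad
\kappa^{-1}d_1=\sg_2^{-1}\sg_1\sg_3^{-1}\sg_2d_3.
\]
Using the braid relation twice, and then $\sg_3d_3=d_3$, we obtain
\[
\sg_1\kappa d_1=\sg_2^{-1}\sg_1\sg_2\sg_3\sg_2^{-1}d_3
=\sg_2^{-1}\sg_1\sg_3^{-1}\sg_2\sg_3d_3=\kappa^{-1}d_1.
\]
Now multiply on the left by $b_4$, which commutes with $\sg_1$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{pgeo}]
Cut the cusp torus of $c_i$ along the longitude in which it meets the twice-punctured disk
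bounded by $c_i$. The result is a Euclidean annulus of circumference $2$ and height $11/2$, which
does not depend on $k$, $i$ or $\bn$. The number $n_i$ enters only through the gluing map
$D'\to D$, which is the $n_i$-th power of a half twist. A half twist is isotopic to the isometry
which interchanges the two punctures, by an isotopy which turns the horocycle at $c_i$ through
half of its length. So each half twist moves one end of the meridian by a distance $1$ along the
horocycle, always in the same direction. (The same computation for augmented links appears in
\cite{FP}.) The square of the length of the meridian is therefore
\begin{equation}\label{len}
(n_i+\theta)^2+(11/2)^2
\end{equation}
for a universal constant $\theta$.

To find $\theta$, take $k=1$. By Lemma \ref{mirror}, the mirror image of $T\sg_1^n$ is
$\sg_1T\sg_1^{-n}$. The circle $c_1$ slides past $\sg_1$, so the augmented axis links for $n$ and
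$1-n$ are mirror images. By Mostow--Prasad rigidity, $M(n)$ and $M(1-n)$ are isometric by a map
which preserves the meridian and longitude slopes of $c_1$. The longitude has length $2$ in both
manifolds, so the two meridians have the same length. Taking $n=0$ in \eqref{len} gives
$\theta^2=(1+\theta)^2$, that is, $\theta=-1/2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples, applications and problems}

\begin{ex}\label{ex1}
Let $K$ be the closure of $(T\sg_1^{18})^{18}$, a diagram with $396$ crossings. Since
$(35/2)^2+(11/2)^2>18^2$, all meridians in Proposition \ref{pgeo} have length at least $18$.
Theorem \ref{fill} gives $\vol(K)>162.8$. The elementary estimate \eqref{linear} gives
$\rk\Kh(K)\le2\cdot4^{18}+612$, and so $2\pi\log\rk\Kh(K)<161.2$.
\end{ex}

The only property of Khovanov homology used in this example is subadditivity. So the conjecture
cannot be repaired by passing to another theory with an unoriented skein triangle and the same
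ranks on unlinks, such as odd Khovanov homology \cite{ORS}.

\begin{cor}
Let $r$ be subadditive and $0<C<3v_8/\log4$. Then $r(K)\,e^{-\vol(K)/C}$ has infimum $0$ over all
hyperbolic knots $K$.
\end{cor}

\begin{proof}
Take $n_1=\dots=n_k=k+1$. Then $r(K(\bn))\le2\cdot4^k+2k^2$ by \eqref{linear}, while
$\vol(K(\bn))/k\to3v_8$ by \eqref{volb}.
\end{proof}

Like Kanenobu's knots, the members of each of our infinite families are hard to tell apart.

\begin{cor}
For every $k\ge18$ there are infinitely many hyperbolic knots of determinant $(2^k-1)^2$ which
violate \eqref{conj}, and which all have the same HOMFLYPT polynomial and the same knot Floer
homology.
\end{cor}

\begin{proof}
Use the knots in the proof of Theorem \ref{main}, which are related by exchanges. They have the
same $\HFK$ by \cite{HW}. The two strands of a twist region are oppositely oriented, because the
next arc $s_0$ joins them. So the letters $\sg_1$ in all twist regions have the same sign, and
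their oriented smoothing gives the two-component unlink. For the HOMFLYPT polynomial $H$, the
skein relation $v^{-1}H_+-vH_-=zH_0$ then reads $H_+-1=v^2(H_--1)$. Hence an exchange multiplies
$H-1$ by $v^{2m}v^{-2m}=1$.
\end{proof}

Our knots still have volume bounded by a multiple of $\log\rk\Kh$, and we do not settle the
following weaker form of the conjecture.

\begin{prob}
Is there any constant $C$ such that $\vol(K)\le C\log\rk\Kh(K)$ for all hyperbolic knots?
\end{prob}

The construction depends on smoothings of determinant $0$, which the definition of a
quasi-alternating link does not permit.

\begin{prob}
Does $\vol(K)<2\pi\log\det(K)$ hold for all quasi-alternating hyperbolic knots? In particular, is
any of the knots in Corollary \ref{false} quasi-alternating?
\end{prob}

\section{Table}

The table compares the two sides of \eqref{conj} for the closure $K$ of $(T\sg_1^{k+1})^k$. It
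lists the number of crossings of this diagram, the lower bound \eqref{volb} rounded down, and the
upper bound from \eqref{rkb} rounded up. We have not tried to find the smallest counterexample.

\[
\begin{array}{|r|r||r|r|}
\hline
k & \text{crossings} & \vol(K)\ \ge & 2\pi\log\rk\Kh(K)\ \le\rule{0pt}{1.2em}\\
\hline
17 & 374 & 149.9 & 152.5\\
18 & 414 & 162.8 & 161.2\\
20 & 500 & 188.1 & 178.6\\
30 & 1050 & 308.2 & 265.7\\
50 & 2750 & 536.6 & 439.9\\
100 & 10500 & 1092.6 & 875.4\\
\hline
\end{array}
\]

\end{document}
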